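# The signed measures of quasi-copulas in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize, in every dimension $d\ge2$, the quasi-copulas that induce a signed measure. We then determine, up to closure in total variation, which signed measures are restrictions of such a measure to a Borel set. There are exactly three constraints: the marginals are absolutely continuous, the conditional atoms are at most $2^{d-2}$, and one inequality holds along curves. The total mass is unconstrained. If the conditional atoms stay below a constant less than $1/2$, the measure can be prescribed exactly. In the plane the constant $1/2$ is optimal.

## 1. Introduction

Let $I=[0,1]$, $d\ge 2$ and $\partial_0=\{u\in I^d:\min_i u_i=0\}$. A *quasi-copula* is a function $Q$ on $I^d$ with $Q=0$ on $\partial_0$, $Q(1,\dots,1)=1$, and
$$Q(v)-Q(u)\le\sum_i(v_i-u_i)^+ .\tag{1}$$
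This is equivalent to the usual definition (uniform margins, increasing, 1-Lipschitz). Every quasi-copula lies between $W(u)=(\sum u_i-d+1)^+$ and $M(u)=\min u_i$. Put $\Pi(u)=\prod u_i$.

A *measure* is a finite signed Borel measure on $I^d$. We write $\|\sigma\|$ for its total variation norm, $F_\sigma(u)=\sigma([0,u])$ for its distribution function, and $\lambda^d$ for Lebesgue measure. A quasi-copula $Q$ is *measure-inducing* if $Q=F_\mu$ for a measure $\mu=\mu_Q$. It is a *copula* if also $\mu_Q\ge0$. The $Q$-volume of a box $R$ is denoted by $V_Q(R)$.

### Previous results

Some quasi-copulas are not measure-inducing ([NQRU] for $d\ge3$, [FRU] for $d=2$). Problem 4 of the survey [AMD] asks for a characterization of those that are. Apart from the general correspondence between measures and functions of bounded Hardy–Krause variation [AD], the best results I know of are bivariate.

- Dolinar, Kuzma and Stopar [DKS] characterized the bivariate quasi-copulas that are linear combinations of copulas.
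- Stopar [St] proved that a bivariate quasi-copula is measure-inducing if and only if it is a series of multiples of copulas whose measures converge in total variation. He deduced that $|\mu_Q|$ has absolutely continuous marginals. He left $d\ge3$ open and asked for a simpler criterion.
- Omladič and Stopar [OS] showed that finite signed mass patterns on a planar patch occur in quasi-copulas after rescaling.

In higher dimensions, work on the mass distribution has centred on the extreme volume of a single box, which is a linear program [DDU, BOVZ].

### Which quasi-copulas induce a measure

Let $N_n(Q)=\sum_R V_Q(R)^-$, summed over the $n^d$ cubes of the uniform grid.

**Theorem A.** *For a quasi-copula $Q$ in any dimension, the following are equivalent.*

(a) *$Q$ is measure-inducing.*

(b) $\liminf_n N_n(Q)<\infty$.

(c) *There are a single copula $C$ and $f\in L^1(\mu_C)$ with $Q(u)=\int_{[0,u]}f\,d\mu_C$.*

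(d) *$Q=\sum_n\gamma_nC_n$ for copulas $C_n$ and reals $\gamma_n$ such that $\sum_n\gamma_n\mu_{C_n}$ converges in total variation.*

*In that case, for $a\ge0$, we have $Q=(1+a)A-aB$ for some copulas $A,B$ if and only if all one-dimensional marginal densities of $\mu_Q^-$ are at most $a$.*

The equivalence of (a) and (b) is a form of the classical bounded variation criterion. The rest extends the characterizations of [St] and [DKS] to all dimensions, and (c) replaces the series by one copula.

### Which measures occur

Our main results describe the measures $\mu_Q$ themselves. Call $\sigma$ a **pattern** if $\sigma=\mu_Q|_A$ for a measure-inducing quasi-copula $Q$ and a Borel set $A$. The description uses three notions.

*Conditional atoms.* Let $\mathcal A$ be the closed space of measures $\sigma$ such that all one-dimensional marginals of $|\sigma|$ are absolutely continuous. For $\sigma\in\mathcal A$ and each $i$, disintegrate $\sigma=\int_0^1\sigma^i_t\,dt$, where $\sigma^i_t$ is a measure on $\{x_i=t\}$. Put
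$$m_i^\sigma(t)=\|\sigma^i_t\|,\qquad a_i(x)=|\sigma^i_{x_i}|(\{x\}),\qquad \kappa(\sigma)=\max_i\|a_i\|_{L^\infty(|\sigma|)} .$$
Thus $m_i^\sigma$ is the $i$-th marginal density of $|\sigma|$. We choose versions with $a_i\le\kappa(\sigma)$ everywhere.

*A linear program.* For $f:\{0,1\}^d\to\mathbb R$, let $\Delta_if$ be its increment in the $i$-th coordinate. For $w\in\mathbb R^d$ and $y\in\mathbb R$, put
$$P(w,y)=\{f:\ 0\le\Delta_if\le|w_i|\ \text{for all }i,\ \ \Delta_1\cdots\Delta_df=y\}.$$
These are the constraints on the vertex values of a quasi-copula on a box with diagonal $w$ and volume $y$. Let $z(w)=(1_{\{w_i>0\}})_i$, and define
$$[f]_w=f(z(w))-f(\mathbf 1-z(w)),\qquad \Phi(w,y)=\max_{f\in P(w,y)}[f]_w .$$
So $\Phi$ is the largest possible increment along the diagonal.

*The cost of a curve.* A *curve* is a Lipschitz map $\gamma:[0,1]\to I^d$. Let $\theta_\sigma(x)=\lim_{r\to0}\sigma(B(x,r))/2r$ where this limit exists and is finite, and $\theta_\sigma(x)=0$ elsewhere. Balls and $|\cdot|$ are Euclidean, and $|w|_1=\sum|w_i|$. Put
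$$c_\sigma(\gamma)=\int_0^1\Phi\big(\gamma'(s),\ \theta_\sigma(\gamma(s))\,|\gamma'(s)|\big)\,ds .$$
Section 4 shows that this is well defined under (B1) and (B2) below.

**Theorem B (main theorem).** *Let $d\ge2$. A measure $\sigma$ is a total variation limit of patterns if and only if*

(B1) $\sigma\in\mathcal A$;

(B2) $\kappa(\sigma)\le2^{d-2}$;

(B3) *$c_\sigma(\gamma)\ge W(\gamma(1))$ for every curve with $\gamma(0)\in\partial_0$.*

*If these hold, then for every $\varepsilon\in(0,1)$ there is a compact set $K$ with $|\sigma|(I^d\setminus K)<\varepsilon$ such that $(1-\varepsilon)\sigma|_K$ is a pattern.*

For small atoms no approximation is needed.

**Theorem C.** *Let $d\ge2$, let $\sigma\in\mathcal A$ satisfy $\kappa(\sigma)<\frac12$, and let $\tau$ be any positive measure. There is a measure-inducing quasi-copula $Q$ with $\mu_Q-\sigma\perp\tau$. In particular, taking $\tau=|\sigma|$, the measure $\sigma$ is a pattern.*

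*If $d=2$ and $\sigma\le0$, one can also arrange $\mu_Q-\sigma\ge0$. Hence every positive $\nu\in\mathcal A$ on $I^2$ with $\kappa(\nu)<\frac12$ is exactly the negative part $\mu_Q^-$ for some $Q$.*

For a copula, each conditional measure has total mass 1. For a quasi-copula only its individual atoms are bounded. For example, Theorem C with $\tau=\lambda^d$ shows that *every* $f\in L^1(I^d)$ is the density of the absolutely continuous part of some $\mu_Q$.

Section 6 makes (B3) explicit for $d=2$. It also shows that the set of patterns need not be closed, that $2^{d-2}$ is optimal for all $d$, and that $\frac12$ is optimal for $d=2$.

Theorem B is a Lusin-type theorem in the spirit of Alberti [Al]. The infimum over paths in Step 4 of its proof is modelled on the width functions of Alberti, Csörnyei and Preiss (see [AM]).

## 2. Marginals and atoms

For $\sigma\in\mathcal A$, the function $F_\sigma$ is continuous and
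$$F_\sigma(u)=\int_0^{u_i}\sigma^i_t\{x:\ x_j\le u_j\text{ for }j\ne i\}\,dt.\tag{2}$$
So $F_\sigma$ satisfies (1) as soon as $0\le\partial_iF_\sigma\le1$ almost everywhere for each $i$.

**Lemma 1.** *If $Q$ is measure-inducing, then $\mu=\mu_Q\in\mathcal A$ and $\kappa(\mu)\le2^{d-2}$.*

*Proof.* Fix $i$ and a Borel null set $N\subset I$. For fixed $(u_j)_{j\ne i}$, consider the measure $A\mapsto\mu\{x_i\in A,\ x_j\le u_j\ (j\ne i)\}$ on $I$. Its distribution function is Lipschitz and vanishes at 0, so it is absolutely continuous. Hence the restriction of $\mu$ to $\{x_i\in N\}$ has distribution function zero, and is the zero measure. Thus $\mu\in\mathcal A$.

By (1) and (2), for almost every $t$ the distribution function of $\mu^i_t$ on $I^{d-1}$ takes values in $[0,1]$ at rational points. By right continuity it does so everywhere. The mass of a point is a limit of alternating sums of $2^{d-1}$ such values, half with each sign. Its modulus is therefore at most $2^{d-2}$. ∎

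**Proof of Theorem A.** We use the following fact.

(∗) *A positive $\nu\in\mathcal A$ with all $m_i^\nu\le a$ satisfies $\nu\le a\mu_C$ for some copula $C$.*

This is clear if $\|\nu\|=a$. Otherwise, add to $\nu$ the measure with density $(a-\|\nu\|)^{1-d}\prod_i(a-m_i^\nu(x_i))$. All marginal densities of the sum equal $a$.

(a)⇔(b). If (a) holds, then $N_n\le\|\mu_Q^-\|$. Conversely, put mass $V_Q(R)$ at the top corner of each grid cube. The resulting measures have norm $1+2N_n$, so a subsequence has a weak\* limit $\mu$. Their distribution functions converge uniformly on $\mathbb R^d$ to $Q$, extended by truncating each coordinate to $I$. Integrating against test functions gives $F_\mu=Q$ almost everywhere, and right continuity gives equality everywhere.

Clearly (c) and (d) each imply (a). Now assume (a), and write $\mu=\mu_Q$ and $m_i=m_i^\mu$.

(c). The measure $(1+\sum_im_i(x_i))^{-1}|\mu|$ is equivalent to $|\mu|$ and has marginal densities at most 1. By (∗), $\mu\ll\mu_C$ for a copula $C$.

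(d). Let $r_n$ be the restriction of $\mu$ to $\{\max_im_i(x_i)>n\}$, so that $\|r_n\|\to0$. Let $h_i$ be the signed marginal densities of $r_n$. Then $|1-h_i|\le n$. The measure
$$\mu_n=\mu-r_n+\Big(\sum_ih_i(x_i)-(d-1)r_n(I^d)\Big)\lambda^d$$
has uniform marginals, $|\mu_n|$ has bounded marginal densities, and $\|\mu_n-\mu\|\le2d\|r_n\|$.

Put $\mu_0=\lambda^d$. Applying (∗) to $(\mu_n-\mu_{n-1})^-$ gives $\mu_n-\mu_{n-1}=b_n(\mu_{A_n}-\mu_{B_n})$ with copulas $A_n,B_n$ and $b_n>0$. As in [DKS, St], split this difference into $k_n\ge nb_n$ consecutive pairs of terms $\frac{b_n}{k_n}\mu_{A_n}$ and $-\frac{b_n}{k_n}\mu_{B_n}$. Starting the series with $\mu_0$, the partial sums in the $n$-th block are within $\|\mu_n-\mu_{n-1}\|+1/n$ of $\mu_{n-1}$. They converge to $\mu$.

Finally, $Q=(1+a)A-aB$ implies $\mu^-\le a\mu_B$. Conversely, if (∗) gives $\mu^-\le a\mu_B$, then $(Q+aB)/(1+a)$ is a copula. ∎

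## 3. Proof of Theorem C

We cut $\sigma$ into pieces with small conditional masses and cancel each piece by nearby singular mass. We then add the result to a copula whose gradient leaves room for it.

**Lemma 2.** *Let $\nu\in\mathcal A$ be positive and concentrated on an open set $\Omega\subset(0,1)^d$, and let $\kappa(\nu)<c$. Then $\nu=\sum_{k\ge1}\nu_k$, where $\nu_k\ge0$ is concentrated on a closed cube $D_k$ whose concentric triple $R_k$ lies in $\Omega$, and*
$$\sum_k1_{R_k}(u)\,m_i^{\nu_k}(u_i)\le c\quad\text{for all }i\text{ and almost all }u.\tag{3}$$

*Proof.* All atoms of the finite measure $\nu^i_t$ are less than $c$. By compactness there is $r\in\{1,\frac12,\frac14,\dots\}$ such that every open ball of radius $r$ has $\nu^i_t$-measure at most $c$. Let $r_i(t)$ be the largest such $r$. It is Borel in $t$, since it suffices to test balls with rational centres.

For $x\in\Omega$, take the largest half-open dyadic cube containing $x$ whose closed triple $R(x)$ lies in $\Omega$ and has diameter less than $\min_ir_i(x_i)$. Group the points by their cube, and let the $\nu_k$ be the restrictions of $\nu$ to the groups.

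The left side of (3) equals $\nu^i_{u_i}\{x:u\in R(x)\}$. A point of this set with $x_i=u_i$ lies in $B(u,r_i(u_i))$, which proves (3). ∎

**Lemma 3.** *Let $\nu\in\mathcal A$ be positive, with all $m_j=m_j^\nu\le1$, and concentrated on a closed cube $D$ whose triple $R$ lies in $(0,1)^d$. Fix an index $i$, signs $e$ and $s_j$ $(j\ne i)$, a number $\varepsilon>0$ and a positive measure $\tau$. There is $\pi\in\mathcal A$ such that $\|\pi\|\le2^d\|\nu\|$, $\pi-e\nu\perp\tau$, $F_\pi=0$ off $R$, and almost everywhere*
$$|\partial_iF_\pi|\le m_i(u_i)+\varepsilon,\qquad-\varepsilon\le s_j\,\partial_jF_\pi\le m_j(u_j)+\varepsilon\quad(j\ne i).\tag{4}$$
*If $d=2$ and $e=-1$, one can take $\pi+\nu\ge0$.*

*Proof.* Assume $\nu\neq0$, and choose $s_i$ so that $\prod_js_j=e$. Let $\ell$ be the side length of $D$. Let $E_j$ be the third of the $j$-th side of $R$ that lies beyond $D$ in direction $s_j$. Cut $\nu$ by hyperplanes $x_i=\text{const}$ into $N$ slices of equal mass $b=\|\nu\|/N$, numbered in direction $s_i$.

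Let the random vector $X^n$ have the normalized law of the $n$-th slice. Let $Y^n$ be a random vector with the following marginals.

- For $j\ne i$, $Y^n_j$ is uniform on $E_j$.
- For $n<N$, $Y^n_i$ has the law of $X_i^{n+1}$, and $Y_i^N$ is uniform on $E_i$.

The joint law is chosen below. Define
$$\pi=b\sum_{n=1}^N\mathbb E\bigotimes_{j=1}^ds_j\big(\delta_{X^n_j}-\delta_{Y^n_j}\big).$$
Then $\pi\in\mathcal A$ and $\|\pi\|\le2^d\|\nu\|$. Since $s_j(Y_j^n-X_j^n)\ge0$, the $j$-th factor has as distribution function the indicator of the half-open interval $I^n_j$ between $X_j^n$ and $Y_j^n$. So $F_\pi$ vanishes off $R$.

Fix $j$ and $(u_l)_{l\ne j}$, and let $A_n$ be the event $\{u_l\in I_l^n\text{ for all }l\ne j\}$. Then
$$s_jF_\pi(u)=b\sum_n\mathbb P(A_n,\,X_j^n\le u_j)-b\sum_n\mathbb P(A_n,\,Y_j^n\le u_j).$$
The first term has $u_j$-derivative in $[0,m_j]$. If $j=i$, the subtracted term has derivative in $[0,m_i+b/\ell]$. If $j\ne i$, the condition $u_i\in I_i^n$ has positive probability for at most three $n$, so the subtracted term has derivative in $[0,3b/\ell]$. Thus (4) holds for large $N$.

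*Singularity.* On expanding the product, the corners $X^n$ contribute $e\nu$. We choose the joint law so that all other corners have laws singular to $\tau$.

Drop the index $n$. Let $H_j$ and $G_j$ be the continuous distribution functions of $X_j$ and $Y_j$. Take a measure-preserving Borel bijection $\iota:(\mathbb R/\mathbb Z)^2\to(0,1)$ and a uniform variable $\xi$ independent of $X$. For $\omega\in\mathbb R/\mathbb Z$, reading $j+1$ cyclically, set
$$Y_j=G_j^{-1}\big(\iota(H_{j+1}(X_{j+1})+\omega,\ \xi+j\omega)\big).$$
Each $Y_j$ has the required law, and both arguments of $\iota$ can be recovered from it. So $\omega$ can be recovered from $(Y_j,X_{j+1})$, and also from $(Y_1,Y_2)$, by Borel maps independent of $\omega$.

Every corner other than $X$ contains one of these pairs. Its laws for different $\omega$ therefore live on disjoint Borel sets. All but countably many of these sets are $\tau$-null, so a suitable $\omega$ exists.

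*The case $d=2$, $e=-1$.* Two continuous laws $H,G$ always have a coupling singular to $\tau$. Indeed, the laws of $(H^{-1}(\xi),G^{-1}(\xi+\omega\bmod1))$ live on disjoint sets as $\omega$ varies.

Cut $\nu$ into $N$ slices as before, now numbered in direction $s_j$ along the $x_i$-axis. To *move slice $n$ to $n'$* means to replace it by a $\tau$-singular coupling of its own $j$-th marginal with the $i$-th marginal of slice $n'$. By (2), a move with $n'<n$ does not decrease $s_j\partial_jF$.

For each $p\le N$, perform with weight $1/N$ the cycle of moves $N\to N-1\to\dots\to p\to N$. Each cycle preserves both marginals. Only the moves $p\to N$ can decrease $s_j\partial_jF$, and together they do so by at most $m_j/N$. Slice $n$ is used with total weight $n/N$, so at least half of the mass has been replaced.

Repeat on the unused remainder, with numbers of slices $N_1,N_2,\dots$ satisfying $\sum1/N_r\le\varepsilon$. This replaces $\nu$ by a positive $\rho\perp\tau$ with the same marginals. Take $\pi=\rho-\nu$. Equality of the marginals gives $F_\pi=0$ off $D$ and, by (2), $|\partial_lF_\pi|\le m_l$ for $l=1,2$. ∎

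**Proof of Theorem C.** Choose $c$ with $\kappa(\sigma)<c<\frac12$, and $\eta\in(0,1)$ with $(1-\eta)^2\ge2c$. Consider the copula
$$S(v)=\tfrac12\min_jv_j+\tfrac12\big(v_1+\min_{j\ge2}v_j-1\big)^+.$$
It is the equal mixture of the laws of $(\xi,\dots,\xi)$ and $(1-\xi,\xi,\dots,\xi)$. Its mass lies on the union $Z$ of the hyperplanes $v_j=v_l$ $(j\neq l)$ and $v_1+v_j=1$ $(j\ge2)$.

Off $Z$, the gradient $\nabla S$ is locally constant with entries in $\{0,\frac12,1\}$. The entries sum to $\frac12$ or $\frac32$, so at least one equals $\frac12$.

We move $Z$ off the given measures. Let $\varphi(u)=(\varphi_j(u_j))_j$, where $\varphi_j(t)=t+\alpha_jt(1-t)$ and $|\alpha_j|\le\eta/2$. For a fixed interior point $u$, we have $\varphi(u)\notin Z$ for almost every $\alpha$. By Fubini we may fix $\alpha$ so that $(0,1)^d\cap\varphi^{-1}(Z)$ is null for $\tau+|\sigma|+\lambda^d$. Put $\Omega=(0,1)^d\setminus\varphi^{-1}(Z)$.

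Define $g_j$ by $(1-\eta)\varphi_j(t)+\eta g_j(t)=t$. Then $g_j'\ge\frac12$, and
$$B(u)=(1-\eta)S(\varphi(u))+\eta\prod_jg_j(u_j)$$
is a copula. Write $\mu_B=\beta_0+\beta_1$ for the measures of the two terms. Both are positive, $\beta_0\perp\tau$, and $\beta_1\ll\lambda^d$.

For $u\in\Omega$ let $z=\nabla S(\varphi(u))$. Since $(1-\eta)\varphi_j'\ge2c$ and $(1-\eta)\varphi_j'+\eta g_j'=1$, there is a continuous $\delta>0$ on $(0,1)^d$ with
$$2cz_j+\delta(u)\le\partial_jB(u)\le1-2c(1-z_j)-\delta(u).\tag{5}$$

The measure $\sigma'=\sigma-\beta_1$ is concentrated on $\Omega$, and $\kappa(\sigma')=\kappa(\sigma)$. Apply Lemma 2 to $|\sigma'|$ and split the pieces by sign. This gives $\sigma'=\sum_ke_k\nu_k$ with $e_k=\pm1$, and (3) still holds.

On each $R_k$ the vector $z$ is constant. Let $\pi_k$ be given by Lemma 3 for $\nu_k$ and $e_k$, with the following choices:

- $i$ is an index with $z_i=\frac12$;
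- for $j\ne i$, $s_j=-1$ if $z_j=1$, and $s_j=1$ otherwise;
- $\varepsilon=2^{-k}\min_{R_k}\delta$.

By (3) and (4), each partial sum $F=\sum_{k\le n}F_{\pi_k}$ satisfies, almost everywhere,
$$|\partial_jF|\le c+\delta,\qquad\partial_jF\ge-\delta\ \text{ where }z_j=0,\qquad\partial_jF\le\delta\ \text{ where }z_j=1.$$
By (5), $0\le\partial_j(B+F)\le1$. Since $F$ vanishes on the boundary of the cube, $B+F$ is a quasi-copula.

The series $\sum\pi_k$ converges in total variation. So the limit $Q$ is a quasi-copula with measure $\mu_B+\sum\pi_k$, and
$$\mu_Q-\sigma=\beta_0+\sum_k(\pi_k-e_k\nu_k)\perp\tau.$$
If $d=2$ and $\sigma\le0$, all $e_k=-1$, and every term on the right can be taken positive. ∎

## 4. Necessity in Theorem B

We use the area formula and the following standard facts [AFP, §§2.8–2.11]. Let $\Gamma$ be the image of a curve $\gamma$.

- At $\mathcal H^1$-almost every $x\in\Gamma$, the blow-ups of $\mathcal H^1|_\Gamma$ converge to length measure on a line $\mathbb RT(x)$, where $|T(x)|=1$. For almost every $s$, $\gamma'(s)$ is parallel to this line.
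- Two curves have the same tangent line $\mathcal H^1$-almost everywhere on their intersection.
- Any measure $\sigma$ satisfies $|\sigma|(B(x,r)\setminus\Gamma)=o(r)$ at $\mathcal H^1$-almost every $x\in\Gamma$.

By the area formula, the derivative of a Lipschitz map on an interval vanishes almost everywhere on the preimage of an $\mathcal H^1$-null set.

**Lemma 4.** *Let $\sigma\in\mathcal A$, $\theta=\theta_\sigma$, and let $g$ be a bounded Borel function. Then $\sigma|_\Gamma=\theta\,\mathcal H^1|_\Gamma$. For almost every $s$ with $w=\gamma'(s)\ne0$, writing $x=\gamma(s)$,*
$$a_i(x)|w_i|=|\theta(x)|\,|w|\quad\text{for all }i,\tag{6}$$
$$\lim_{h\downarrow0}\frac1h\int_{R_h}g\,d\sigma=g(x)\theta(x)|w|,\tag{7}$$
*where $R_h$ is the box with opposite corners $\gamma(s)$ and $\gamma(s+h)$.*

*Proof.* Almost every hyperplane $\{x_i=t\}$ meets $\Gamma$ in a finite set. For Borel $A\subset\Gamma$, the area formula therefore gives
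$$|\sigma|(A)=\int_0^1\sum_{x\in A,\ x_i=t}a_i(x)\,dt=\int_Aa_i|T_i|\,d\mathcal H^1.$$
So $\sigma|_\Gamma$ has a density, of modulus $a_i|T_i|$ for every $i$. By Lebesgue differentiation and the facts above, this density equals $\theta$ almost everywhere. This proves (6).

For the same reasons, at almost every $x\in\Gamma$ the blow-ups of $g\sigma$ converge to $g(x)\theta(x)\mathcal H^1|_{\mathbb Rw}$, and those of $|\sigma|$ to $|\theta(x)|\mathcal H^1|_{\mathbb Rw}$. The boxes $(R_h-x)/h$ converge to the box with corners $0$ and $w$. If all $w_i\ne0$, its boundary meets $\mathbb Rw$ in only two points, and (7) follows. Otherwise $\theta(x)=0$ by (6), and both sides of (7) vanish. ∎

If $|y|\le2^{d-2}\min_i|w_i|$, then $P(w,y)$ contains
$$f(z)=\tfrac12\sum_i|w_i|z_i+2^{-d}y\,(-1)^{d-\sum_iz_i}.\tag{8}$$
By (6), conditions (B1) and (B2) thus ensure that the integrand of $c_\sigma$ is defined almost everywhere.

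The function $\Phi$ is positively homogeneous. It is upper semicontinuous on its domain, as one sees by taking limits of maximizers normalized by $f(0)=0$. Moving along edges of the box gives
$$-|w|_1\le\Phi(w,y)\le\sum_iw_i^+=\Phi(w,0).\tag{9}$$

**Proof of necessity.** Let $\sigma=\mu|_A$ with $\mu=\mu_Q$. Lemma 1 gives (B1) and (B2). The values of $Q$ at the vertices of $R_h$ are feasible for the linear program, so
$$Q(\gamma(s+h))-Q(\gamma(s))\le\Phi\big(\gamma(s+h)-\gamma(s),\ \mu(R_h)\big).$$
Divide by $h$ and use (7) and upper semicontinuity. This gives $(Q\circ\gamma)'\le\Phi(\gamma',\theta_\mu(\gamma)|\gamma'|)$ almost everywhere; where $\gamma'=0$ the inequality is trivial.

Almost everywhere on $\Gamma$ we have $\theta_\sigma=1_A\theta_\mu$. By (9) we may therefore replace $\theta_\mu$ by $\theta_\sigma$. Integrating,
$$Q(\gamma(1))-Q(\gamma(0))\le c_\sigma(\gamma)\quad\text{for every curve }\gamma.\tag{10}$$
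Since $Q\ge W$, this gives (B3).

Now let patterns $\sigma_n$ converge to $\sigma$ in total variation. Then $\sigma\in\mathcal A$. Along a subsequence the conditional measures converge in norm for almost every $t$, which gives (B2).

For a fixed curve, $\theta_{\sigma_n}\to\theta_\sigma$ in $L^1(\mathcal H^1|_\Gamma)$, hence almost everywhere along a subsequence. Upper semicontinuity, (9) and Fatou's lemma give $c_\sigma(\gamma)\ge\limsup c_{\sigma_n}(\gamma)$ along that subsequence. So (B3) holds. ∎

## 5. Sufficiency in Theorem B

Assume (B1)–(B3). Write $\sigma=e\nu$ with $\nu=|\sigma|$ and $e(x)=\pm1$, and put $\theta=\theta_\sigma$. Fix $\varepsilon\in(0,1)$. It suffices to find a compact $K^*$ with $\nu(I^d\setminus K^*)<\varepsilon$ such that $(1-\varepsilon)^2\sigma|_{K^*}$ is a pattern.

We first build a quasi-copula $Q_0$ that satisfies (10). We then build local models that carry pieces of $\sigma$ and have the same derivative as $Q_0$ along the curves charged by these pieces. Finally we glue the models into $Q_0$.

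### Step 1. A potential

Let $Q_0(v)$ be the infimum of $c_\sigma(\gamma)$ over curves from $\partial_0$ to $v$. By (B3), $Q_0\ge W$, and constant curves give $Q_0=0$ on $\partial_0$. Concatenating curves shows that $Q_0$ satisfies (10). By (9), applied to segments, it satisfies (1). Hence $Q_0(1,\dots,1)=1$ and $Q_0$ is a quasi-copula.

### Step 2. Vertex data

Choose a countable union $\Sigma$ of curves with maximal $\nu$-measure. Then $\nu(\Gamma\setminus\Sigma)=0$ for every curve $\Gamma$.

The graph of $Q_0$ over $\Sigma$ is a countable union of Lipschitz curves in $\mathbb R^{d+1}$. Write its tangent as $(T(x),q(x))$, with $T,q$ Borel and $|T|=1$. For every curve $\gamma$ and almost every $s\in\gamma^{-1}(\Sigma)$, the vector $(\gamma',(Q_0\circ\gamma)')$ is a multiple of $(T,q)$ at $\gamma(s)$.

Differentiate (10) for $Q_0$ along the curves of $\Sigma$, in both directions. This gives, $\mathcal H^1$-almost everywhere on $\Sigma$,
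$$-\Phi(-T,\theta)\le q\le\Phi(T,\theta).$$
Let $\Sigma'$ be the set of points of $\Sigma$ where this holds and where $a_i|T_i|=e\theta>0$ for all $i$. By Lemma 4, on any curve $\mathcal H^1$-almost every point with $\theta\ne0$ belongs to $\Sigma'$.

For $x\in\Sigma'$, the two bounds on $q$ are the minimum and maximum of $[f]_T$ on the convex set $P(T,\theta)$. So some $f\in P(T,\theta)$ has $[f]_T=q$. Take the one of least Euclidean norm, which depends on $x$ in a Borel way, and put $f_x=f/|\theta(x)|$.

For $x\notin\Sigma'$, let $f_x$ be the function (8) with all $w_i=2^{2-d}$ and $y=e(x)$.

In both cases, using (B2) in the second,
$$\Delta_1\cdots\Delta_df_x=e(x),\qquad\Delta_if_x\ge0,\qquad a_i(x)\,\Delta_if_x\le1.\tag{11}$$

### Step 3. Local models

Choose $\rho\in(0,\frac12)$ so that $O=(\rho,1-\rho)^d$ satisfies $\nu(I^d\setminus O)<\varepsilon$. Put $\delta=\varepsilon\rho^{d-1}/4$. If $C$ is large and then $r$ is small, the points $x\in O$ satisfying
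$$\Delta_if_x\le C,\qquad a_i(x)\notin(0,1/C),\qquad\nu^i_{x_i}\big(B(x,r)\setminus\{x\}\big)<\delta/C\qquad\text{for all }i$$
carry all but less than $\varepsilon$ of $\nu$.

By inner regularity, this set contains finitely many disjoint compact sets $K_k$ of diameter less than $r$, such that $J=\{j:a_j(x)=0\}$ is constant on each and their union $K^*$ satisfies $\nu(I^d\setminus K^*)<\varepsilon$.

Fix one of them, $K$, with its index set $J$. For $i\notin J$, each hyperplane $\{x_i=t\}$ contains at most one point of $K$, since a second point would be an atom of size at least $1/C$. For $j\in J$, we have $\nu^j_t(K)\le\delta/C$ for every $t$.

Define
$$L(u)=\int_Kf_x\big(1_{\{x_1\le u_1\}},\dots,1_{\{x_d\le u_d\}}\big)\,d\nu(x).$$
An increment of $L$ in $u_i$ is an integral of values of $\Delta_if_x$ over a slab. By disintegration and (11), $L$ is Lipschitz and
$$0\le\partial_iL\le1\ \ (i\notin J),\qquad0\le\partial_jL\le\delta\ \ (j\in J),\qquad V_L(R)=\sigma(R\cap K)\tag{12}$$
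for all boxes $R$.

Introduce the convex functions
$$b(w)=\sum_{j\in J}w_j^++\delta|w|_1,\qquad p(w)=\sum_{i\notin J}w_i^++\delta|w|_1.$$
By (12), $(L\circ\gamma)'\le p(\gamma')$ almost everywhere along every curve.

**Claim.** *For every curve $\gamma$,*
$$\big((Q_0-L)\circ\gamma\big)'\le b(\gamma')\quad\text{almost everywhere on }\gamma^{-1}(K).\tag{13}$$

*Proof.* Write $x=\gamma(s)$ and $w=\gamma'(s)$. We discard null sets of $s$ as needed.

If $w_i=0$ for all $i\notin J$, then $(Q_0\circ\gamma)'\le\sum_{j\in J}w_j^+$ and $|(L\circ\gamma)'|\le\delta|w|_1$. This gives (13).

Otherwise $a_i(x)|w_i|>0$ for some $i$. By (6) this holds for every $i$, and $\theta(x)\neq0$. So $J=\emptyset$, and we may assume $x\in\Sigma'$.

Let $S_i$ be the slab of points whose $i$-th coordinate lies between $\gamma_i(s)$ and $\gamma_i(s+h)$. The $i$-th marginal density of $\nu|_K$ equals $a_i(x)$ at $x_i$. Since $w_i\ne0$, we may assume that $x_i$ is a Lebesgue point of this density. Then (6) and (7) give
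$$\nu(K\cap S_i)=h\,a_i(x)|w_i|+o(h)=\nu(K\cap R_h)+o(h).$$
As $R_h=\bigcap_iS_i$, it follows that $\nu(K\cap S_i\setminus R_h)=o(h)$.

Consider the integrand of $L(\gamma(s+h))-L(\gamma(s))$ at a point $y\in K$. It is bounded, vanishes off $\bigcup_iS_i$, and for small $h$ equals $[f_y]_w$ in the interior of $R_h$. Apply (7) to the finitely many functions $g(y)=1_K(y)e(y)(f_y(z)-f_y(\mathbf 1-z))$. We obtain
$$(L\circ\gamma)'(s)=|\theta(x)|\,|w|\,[f_x]_w.$$
Write $w=tT(x)$. By the choice of $f_x$, the right side equals $tq(x)=(Q_0\circ\gamma)'(s)$. So the left side of (13) is zero. ∎

### Step 4. Matching a local model to $Q_0$

Put $H=Q_0-L$ and $U_n=\{u:\operatorname{dist}(u,K)<1/n\}$. Define
$$E_n(\gamma)=\int_0^1b(\gamma')\,ds+\int_{\{\gamma\notin U_n\}}\big(p(\gamma')-(L\circ\gamma)'\big)\,ds,$$
$$G_n(v)=\inf\{H(\gamma(0))+E_n(\gamma):\ \gamma(1)=v\}.$$
Both integrands are nonnegative, so $\min H\le G_n\le H$.

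Appending a segment to a curve shows that
$$(L+G_n)(v)-(L+G_n)(u)\le(b+p)(v-u)\quad\text{for all }u,v,\tag{14}$$
$$G_n(v)-G_n(u)\le b(v-u)\quad\text{if the segment from }u\text{ to }v\text{ lies in }U_n.\tag{15}$$
In particular, the $G_n$ are uniformly Lipschitz.

We show that $G_n\to H$ uniformly. It suffices to prove $\liminf G_n(v)\ge H(v)$ for each $v$.

Take curves $\gamma_n$ ending at $v$, of constant speed, that come within $1/n$ of the infimum. Since $b(w)\ge\delta|w|_1$, their lengths are bounded. Pass to a subsequence that realizes the lower limit and along which $\gamma_n\to\gamma$ uniformly.

On every parameter interval, the integrals of $b(\gamma')$ and $p(\gamma')$ are lower semicontinuous, by convexity. The integral of $(L\circ\gamma)'$ is continuous, since it depends only on the endpoints. On any finite union of compact intervals in the relatively open set $\{\gamma\notin K\}$, the curves $\gamma_n$ avoid $U_n$ for large $n$. Exhausting this set gives
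$$\liminf E_n(\gamma_n)\ge\int_0^1b(\gamma')\,ds+\int_{\{\gamma\notin K\}}\big(p(\gamma')-(L\circ\gamma)'\big)\,ds\ge\int_0^1(H\circ\gamma)'\,ds.$$
The last inequality uses (13) on $\gamma^{-1}(K)$, and $(Q_0\circ\gamma)'\le(b+p)(\gamma')$ elsewhere. Hence $\liminf G_n(v)\ge H(v)$.

### Step 5. Gluing

Take smooth cutoffs $0\le\chi_k\le1$ with disjoint compact supports in $O$ and $\chi_k=1$ near $K_k$. Let $Q_1$ be the piecewise multilinear interpolant of $Q_0$ on a fine grid. It is a quasi-copula with a bounded density.

For each $K_k$, let $L_k$ be its local model. Let $G^k$ and $U^k$ be the corresponding $G_n$ and $U_n$ from Step 4, for a large $n$. Take a smooth cutoff $0\le\psi_k\le1$, compactly supported in $U^k$ and equal to 1 near $K_k$. With a fine mollifier $\phi$, put
$$F_k=\psi_k\,(L_k+G^k*\phi)+(1-\psi_k)\,\big((L_k+G^k)*\phi\big),$$
$$Q_2=Q_1+\sum_k\chi_k(F_k-Q_1).$$

By (12) and (15), the partial derivatives of $L_k+G^k*\phi$ lie in $[-2\delta,1+2\delta]$ on the support of $\chi_k\psi_k$. By (14), the same holds for $(L_k+G^k)*\phi$ on the support of $\chi_k$. So $\nabla Q_2$ is a convex combination of vectors in $[-2\delta,1+2\delta]^d$, plus the error
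$$\sum_k\Big((F_k-Q_1)\nabla\chi_k+\chi_k\,(L_k-L_k*\phi)\nabla\psi_k\Big).$$
Choose first $n$ and the grid, then the $\psi_k$, and finally $\phi$. By Step 4, the error can be made smaller than $2\delta$.

Thus $-4\delta\le\partial_iQ_2\le1+4\delta$ on $O$, and $Q_2=Q_1$ off a compact subset of $O$. On $O$ we have $\rho^{d-1}\le\partial_i\Pi\le1-\rho$. By the choice of $\delta$,
$$Q_3=(1-\varepsilon)Q_2+\varepsilon\Pi$$
is a quasi-copula.

To see that $Q_3$ is measure-inducing, consider the distribution functions of all measures on $I^d$, allowing mass on $\partial_0$. They form an algebra: $F_\alpha F_\beta$ is the distribution function of the image of $\alpha\otimes\beta$ under the coordinatewise maximum. This algebra contains $Q_1$ and all smooth functions. It contains each $L_k$, as one sees by expanding $f_x$ as a multilinear polynomial. Hence it contains $Q_3$.

Near $K_k$, the function $Q_2$ is $L_k$ plus a smooth function. By (12),
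$$\mu_{Q_3}|_{K^*}=(1-\varepsilon)\sigma|_{K^*}+g\lambda^d$$
for a bounded function $g$ that vanishes off $K^*$.

It remains to cancel $g$. The measure $\sigma_1=-\varepsilon^{-1}(1-\varepsilon)g\lambda^d$ has $\kappa(\sigma_1)=0$. Theorem C gives a measure-inducing $Q_4$ such that $\mu_{Q_4}-\sigma_1$ is concentrated on a $\nu$-null Borel set $N$. For $Q=(1-\varepsilon)Q_3+\varepsilon Q_4$ we obtain
$$\mu_Q|_{K^*\setminus N}=(1-\varepsilon)^2\sigma|_{K^*}.$$
This proves Theorem B. ∎

## 6. Consequences and sharpness

**Corollary 5.** *Suppose that $\sigma\in\mathcal A$ and $|\sigma|$ gives no mass to any curve. Then $\sigma$ is a limit of patterns if and only if $\kappa(\sigma)\le2^{d-2}$. Moreover, $\sup_Q\kappa(\mu_Q)=2^{d-2}$.*

*Proof.* Here $\theta_\sigma=0$ almost everywhere on each curve. For a curve starting in $\partial_0$, (9) gives $c_\sigma(\gamma)=\sum_i\int(\gamma_i')^+\ge M(\gamma(1))\ge W(\gamma(1))$. So (B3) is automatic.

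For the last assertion, split the binary digits of a uniform variable $\xi$ into independent uniform variables $\xi_1,\dots,\xi_d$. The law $\nu$ of $(\xi,\xi_2,\dots,\xi_d)$ has $a_1=1$ almost surely and $a_j=0$ for $j\ge2$. By (6), $\nu$ charges no curve. Apply Theorem B to $2^{d-2}\nu$. ∎

**Corollary 6.** *Let $d=2$. Then $\sigma$ is a limit of patterns if and only if $\sigma\in\mathcal A$, $\kappa(\sigma)\le1$, and*
$$|\sigma|(\Gamma)\le\int_\Gamma\big((dx_1)^++(dx_2)^+\big)-W(v)\tag{16}$$
*for every simple rectifiable arc $\Gamma$ running from $\partial_0$ to a point $v$. In particular, the criterion depends only on $|\sigma|$.*

*Proof.* For $f\in P(w,y)$, the two values of $\Delta_if$ differ by $y$. Their means $p_1,p_2$ therefore range independently over the intervals $[\,|y|/2,\ |w_i|-|y|/2\,]$. Since $[f]_w=\sum_i\operatorname{sgn}(w_i)p_i$, we get
$$\Phi(w,y)=w_1^++w_2^+-|y|.$$
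So (16) is (B3) for simple arcs.

For a general curve from $u$ to $v$,
$$2c_\sigma(\gamma)=\sum_i(v_i-u_i)+\int_0^1\big(|\gamma'|_1-2|\theta_\sigma(\gamma)||\gamma'|\big)\,ds.$$
The integrand is nonnegative by (6). Thus closed curves have nonnegative cost. If $u\ne v$, passing to a simple arc from $u$ to $v$ inside the image does not increase the cost. ∎

**The constant $\frac12$ in Theorem C is optimal for $d=2$.** Let $\sigma$ be $\pm c$ times the law of $(\xi,\min(\xi,1-\xi))$. Then $\kappa(\sigma)=c$. Its support is an arc from $(1,0)$ to $(0,0)$, and (16) for this arc reads $c\le\frac12$. So for $c>\frac12$, the measure $\sigma$ is not even a limit of patterns. I do not know the best constant in Theorem C for $d\ge3$.

**The closure in Theorem B cannot be omitted.** For $d=2$, the measure $-\mu_M$ is a limit of patterns, by Corollary 6 and because $\mu_M$ is a pattern. Suppose that it were a restriction of some $\mu_Q$. Applying (10) to the diagonal from $(t,t)$ to $(0,0)$ would give $Q(t,t)\ge t$ for all $t$. This forces $Q=M$, which has no negative mass.
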